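\documentclass[11pt]{article}
\usepackage[a4paper,scale=0.75,hcentering]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Cy}{\mathcal C}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{\bf A short proof of degenerate stability for critical points of the
Caffarelli-Kohn-Nirenberg inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\small Zhou and Zou proved that, on the Felli-Schneider curve, the distance from a
nonnegative function with the energy of one bubble to the set of bubbles is controlled
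by the cube root of its residual in the critical Hardy-H\'enon equation, and that this
rate is sharp. Their proof combines a fourth-order expansion with a positivity result
that Frank and Peteranderl obtained from a power series. We give a short proof that
needs neither. We write down a curve of approximate solutions and read off the sign of
its cubic error from the maximum principle for an ordinary differential equation. An
arbitrary function is then compared with this curve at first order only. The same curve
yields the multi-bubble theorem of Zhou and Zou and the multi-bubble cubic estimate of
Wei and Wu. Beyond textbook facts, we use only the classification of positive solutions.

\vskip0.1in
\noindent{\bf Key words:} Caffarelli-Kohn-Nirenberg inequality, degenerate stability,
approximate solution, maximum principle.

\vskip0.1in
\noindent{\bf 2020 Mathematics Subject Classification:} 35J61; 35B35; 46E35}
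\end{abstract}

\section{Introduction}

The subject of this paper is the critical Hardy-H\'enon equation
\begin{equation}\label{eq}
H(u):=\operatorname{div}(|x|^{-2a}\nabla u)+|x|^{-pb}|u|^{p-2}u=0,
\qquad u\in D_a^{1,2}(\R^n),
\end{equation}
with $n\ge2$, $a<\frac{n-2}2$, $a<b<a+1$ and $p=\frac{2n}{n-2+2(b-a)}$. The Hilbert
space $D_a^{1,2}(\R^n)$ is obtained by completing $C_c^\infty(\R^n)$ in the norm
$\norm u:=\norm{|x|^{-a}\nabla u}_{L^2}$. Suitably normalized optimizers of the
Caffarelli-Kohn-Nirenberg inequality \cite{CKN},
\[
S\,\norm{|x|^{-b}u}_{L^p}^2\le\norm u^2,
\]
solve \eqref{eq}; we write $S=S(a,b,n)$ for the best constant.

Put $\Lambda:=(\frac{n-2-2a}2)^2$. The positive radial solutions of \eqref{eq} are the
\textbf{Talenti bubbles}
\[
U_\lambda(x)=\frac{\lambda^{\sqrt\Lambda}(2p\Lambda)^{\frac1{p-2}}}
{\big(1+|\lambda x|^{\sqrt\Lambda(p-2)}\big)^{\frac2{p-2}}},\qquad\lambda>0 .
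\]
Catrina and Wang \cite{CW} found that optimizers can be nonradial when $a<0$. Felli and
Schneider \cite{FS} showed that this happens below the curve
\begin{equation}\label{FS}
a<0,\qquad b=b_{\rm FS}(a):=\frac{n\sqrt\Lambda}{2\sqrt{\Lambda+n-1}}-\sqrt\Lambda,
\qquad\text{that is,}\quad\Lambda=\frac{4(n-1)}{p^2-4}.
\end{equation}
On and above this curve, Dolbeault, Esteban and Loss \cite{DEL} proved that
\emph{every nonzero nonnegative solution of \eqref{eq} is a bubble}. In particular the
bubbles are optimizers, and $\norm{U_\lambda}^2=S^{\frac p{p-2}}$.

The stability problem asks for a quantitative form of this classification. Let
$\nu\ge1$ be an integer and let $u\ge0$ satisfy
\begin{equation}\label{energy}
\left(\nu-\tfrac12\right)S^{\frac p{p-2}}\le\norm u^2\le
\left(\nu+\tfrac12\right)S^{\frac p{p-2}}.
\end{equation}
One wants to bound the first of the quantities
\[
d_\nu(u):=\inf_{\lambda_1,\dots,\lambda_\nu>0}\Big\|u-\sum_{i=1}^\nu U_{\lambda_i}\Big\|,
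\qquad\Gamma(u):=\norm{H(u)}_{D_a^{-1,2}(\R^n)}
\]
in terms of the second, where $D_a^{-1,2}(\R^n)$ is the dual space. For the Sobolev
inequality the qualitative result is due to Struwe \cite{Str}, and the sharp rates to
Ciraolo, Figalli and Maggi \cite{CFM}, Figalli and Glaudo \cite{FG}, and Deng, Sun and
Wei \cite{DSW}. Strictly above the curve \eqref{FS}, Wei and Wu \cite{WW1} proved
$d_1\le C\Gamma$ and, for $\nu\ge2$, $d_\nu\le CF_1(\Gamma)$, where
\[
F_1(x):=\begin{cases}x,&p>3,\\ x|\ln x|^{\frac12}+x,&p=3,\\
x^{\frac{p-1}2},&2<p<3.\end{cases}
\]

From now on we assume \eqref{FS}. The kernel of the linearization of \eqref{eq} at
$U_\lambda$ is then the orthogonal sum of $\R\,\partial_\lambda U_\lambda$ and an
$n$-dimensional space $X_\lambda$, and the above rates fail. Frank and Peteranderl
\cite{FP} showed that the inequality itself is stable with exponent four. The core of
their work is the positivity of a fourth-order coefficient, which they prove by solving
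a Schr\"odinger equation in a power series and analyzing the resulting sum; see
\cite{DE} for an earlier expansion at this bifurcation point. Taking that positivity
as an input, Zhou and Zou \cite{ZZ} proved the sharp estimate $d_1^3\le C\Gamma$, and a
conditional estimate for $\nu\ge2$. Wei and Wu \cite{WW2} obtained the cubic estimate
for all $\nu$, again relying on \cite{FP}, by expanding the nonlinearity to sixth order.

Our purpose is to prove these results briefly, the positivity included. We write
$\Pi_X$ for the orthogonal projection onto a subspace $X$, and
$\Pi_X^\perp:=1-\Pi_X$.

\begin{theorem}\label{thm1}
Let $n\ge2$ and assume \eqref{FS}. There is $C=C(a,n)$ such that every nonnegative
$u\in D_a^{1,2}(\R^n)$ obeying \eqref{energy} with $\nu=1$ satisfies
\begin{equation}\label{main1}
d_1(u)^3\le C\,\Gamma(u).
\end{equation}
If $d_1(u)=\norm{u-U_{\lambda_0}}$, then also
\begin{equation}\label{main2}
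\norm{\Pi_{X_{\lambda_0}}^\perp u-U_{\lambda_0}}
\le C\big(\Gamma(u)+\norm{\Pi_{X_{\lambda_0}}u}^2\big).
\end{equation}
The exponent $3$ is sharp: there are positive functions $u_k$ obeying \eqref{energy}
with $\nu=1$ such that $0<d_1(u_k)\to0$ and $\Gamma(u_k)\le C\,d_1(u_k)^3$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $n\ge2$, $\nu\ge2$ and assume \eqref{FS}. There is $C=C(a,n,\nu)$ such that every
nonnegative $u\in D_a^{1,2}(\R^n)$ obeying \eqref{energy} satisfies
$d_\nu(u)^3\le C\,\Gamma(u)$. If $d_\nu(u)$ is attained at
$\lambda_1,\dots,\lambda_\nu$ and $X:=X_{\lambda_1}+\dots+X_{\lambda_\nu}$, then also
\begin{equation}\label{main3}
\Big\|\Pi_X^\perp u-\sum_{i=1}^\nu U_{\lambda_i}\Big\|
\le C\big(F_1(\Gamma(u))+\norm{\Pi_Xu}^2\big).
\end{equation}
\end{theorem}

\begin{remark}
These statements contain Theorems 1.1 and 1.2 of \cite{ZZ}. Let $D$ be the left side of
\eqref{main2} or \eqref{main3}, and let $x$ be the norm of the projection on the right
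side. Besides \eqref{main1} and its sharpness, those theorems assert that, for some
constant $C_1$,
\begin{align*}
D&\le C_1\Gamma(u)&&\text{provided}\quad D\ge C_1x^{\min\{2,p-1\}}&&(\nu=1),\\
D&\le C_1F_1(\Gamma(u))&&\text{provided}\quad D\ge C_1F_1(x^2)&&(\nu\ge2).
\end{align*}
Since $x\le\norm u$ is bounded, either proviso gives $Cx^2\le D/2$ when $C_1$ is large,
and this term is absorbed. In fact both provisos can be relaxed to $D\ge C_1x^2$. So
they are not sharp for $\nu=1$, $p<3$ or for $\nu\ge2$, $p\le3$, the cases left open
in \cite{ZZ}.
\end{remark}

We now describe the method. The nonlinearity may have few derivatives at zero, which
makes it awkward to expand $H$ to high order at an arbitrary function. We expand it
only along one curve $w_\eps$ of functions that are pointwise comparable to a bubble,
where Taylor's formula applies freely. This curve is tangent to the degenerate
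direction, its residual has order $\eps^3$, and the leading term of the residual is not
orthogonal to the kernel. Once this is known, Theorem \ref{thm1} follows in a few lines
from the fact that $H$ is of class $C^1$.

To find the curve we imitate the translated bubbles of the Sobolev inequality. Their
residual can be computed exactly, and to leading order it is a spherical harmonic of
degree two. We remove this term by solving one ordinary differential equation. We never
need a formula for the solution, because its sign already gives the required
positivity. For several bubbles we add copies of $w_\eps$ and estimate their
interaction in $L^2$ of the cylinder. This replaces the weighted norms and the fixed
point argument of \cite{WW1,ZZ}.

Several ingredients come from earlier work. The general scheme is that of Lyapunov and
Schmidt. A second-order approximate solution appears in \cite{ZZ}, where it serves to
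prove sharpness. Our computation uses the pressure variable of \cite{DEL}. Approximate
conformal profiles on the curve \eqref{FS} were used by Li and Wei \cite{LW} to find
the dimensional order of the constant in \cite{FP}. They absorb the residual of the
profile when the dimension is large, whereas we cancel it and use the sign of the
corrector, in every dimension. Bounding the interaction by testing with derivatives of
bubbles follows \cite{FG,DSW,WW1}, and a direct estimate of the interaction term was
used for the scalar field equation by Chen, Fan and Liao \cite{CFL}.

Section \ref{sec2} moves the problem to the cylinder and proves three preliminary
lemmas. Section \ref{sec3} treats one bubble, and Section \ref{sec4} treats several.

\vskip0.1in
\noindent\textbf{Notations.} The constants in $\lesssim$, $\gtrsim$, $\approx$ and
$O(\cdot)$ depend only on $n,a,\nu$. A quantity is $o_\delta(1)$ if it tends to zero
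with $\delta$, uniformly in the functions and centres involved.

\section{The problem on the cylinder and some preliminary lemmas}\label{sec2}

\subsection{The problem on the cylinder}

Let $\Cy=\R\times\Sp$ and $\Delta=\partial_s^2+\Delta_\theta$. The Emden-Fowler
substitution $u(x)=|x|^{-\sqrt\Lambda}v(s,\theta)$, with $s=-\ln|x|$ and
$\theta=x/|x|$, is an isometry from $D_a^{1,2}(\R^n)$ onto $H^1(\Cy)$ with the norm
$\norm v^2=\int_\Cy(|\nabla v|^2+\Lambda v^2)$; see \cite{CW}. Orthogonality always
refers to the associated scalar product $\langle\cdot,\cdot\rangle$. We denote the dual
norm by $\norm\cdot_*$ and write duality pairings as integrals. Then
\[
\Gamma:=\Gamma(u)=\norm{H_1(v)}_*,\qquad H_1(v):=\Delta v-\Lambda v+f(v),\qquad
f(v):=|v|^{p-2}v .
\]
Set $m:=\frac2{p-2}$, $\alpha:=\sqrt\Lambda/m$ and $h(s):=\cosh(\alpha s)$. The bubbles
become the translates $V_t=V(\cdot-t)$ of
\[
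V=\beta h^{-m},\qquad\beta^{p-2}=m(m+1)\alpha^2 .
\]
Condition \eqref{FS} gives
\begin{equation}\label{par}
\Lambda=m^2\alpha^2,\qquad n-1=(2m+1)\alpha^2,\qquad0<\alpha<1 .
\end{equation}
The last inequality holds because $a<0$ implies
$n-1=\alpha^2+2\alpha\sqrt\Lambda>\alpha^2+(n-2)\alpha$. It says that $2m>n-2$, so $p$
is subcritical. Let
\[
Y_t:=\operatorname{span}\{V_t^{p/2}\theta_j:1\le j\le n\},\qquad
K_t:=\R V_t'\oplus Y_t .
\]
By Lemma \ref{lem:kernel} below, $X_\lambda$ corresponds to $Y_{\ln\lambda}$. Functions
of $s$ alone are orthogonal to every $Y_t$.

Our theorems reduce to the following local statements, in which $v$ may change sign.

\begin{theorem}\label{thm3}
There is $\delta>0$ such that, if $\norm{v-V}\le\delta$ and $v-V\perp V'$, then
\[
\norm{\Pi_{Y_0}v}^3\lesssim\Gamma,\qquad
\norm{\Pi_{Y_0}^\perp v-V}\lesssim\Gamma+\norm{\Pi_{Y_0}v}^2 .
\]
\end{theorem}

\begin{theorem}\label{thm4}
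For $\nu\ge2$ there is $\delta>0$ with the following property. Let
$\sigma=\sum_{i=1}^\nu V_{t_i}$ and $Y=\sum_{i=1}^\nu Y_{t_i}$, where
$|t_i-t_j|\ge\delta^{-1}$ for $i\ne j$. If $\norm{v-\sigma}\le\delta$ and
$v-\sigma\perp V_{t_i}'$ for all $i$, then
\[
\norm{\Pi_Yv}^3\lesssim\Gamma,\qquad
\norm{\Pi_Y^\perp v-\sigma}\lesssim F_1(\Gamma)+\norm{\Pi_Yv}^2 .
\]
\end{theorem}

\subsection{Some preliminary lemmas}

Most of this subsection is standard (compare \cite{CW,FS,WW1}); we include the proofs
to keep the paper self-contained. The map $H_1:H^1(\Cy)\to H^{-1}(\Cy)$ has derivative
$H_1'(v)=\Delta-\Lambda+f'(v)$. The difference $|f'(x)-f'(y)|$ is bounded by a multiple
of $|x-y|^{p-2}$ if $p\le3$, and of $(|x|+|y|)^{p-3}|x-y|$ if $p>3$. By the H\"older
and Sobolev inequalities, $H_1'$ is therefore uniformly continuous on bounded sets.
Hence, if $\sigma$ is a sum of $\nu$ bubbles and
$\norm{v-\sigma}+\norm{w-\sigma}\lesssim\delta$, then
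\begin{equation}\label{C1}
\norm{H_1(v)-H_1(w)-H_1'(\sigma)(v-w)}_*\le o_\delta(1)\norm{v-w}.
\end{equation}
On spherical harmonics of degree $\ell$, the operator $L:=-H_1'(V)$ acts as
\[
L_\ell=-\partial_s^2+\ell(\ell+n-2)+\Lambda-(p-1)V^{p-2}.
\]

\begin{lemma}\label{lem:kernel}
The kernel of $L$ in $H^1(\Cy)$ is $K_0$. The equation $L_2z=V^{p-1}$ has an even
solution with $0\le(p-2)z\le V$, and each derivative of $z$ is bounded by a multiple
of $V$.
\end{lemma}

\begin{proof}
Differentiating $H_1(V)=0$ gives $L_0V'=0$. The function $\chi:=h^{-m-1}$ is a multiple
of $V^{p/2}$ and satisfies $\chi''=\alpha^2\big((m+1)^2-(m+1)(m+2)h^{-2}\big)\chi$. By
\eqref{par}, this means $L_1\chi=0$. The kernels of $L_0$ and $L_1$ in $H^1(\R)$ are
one-dimensional, since the Wronskian of two solutions is constant and integrable.
Moreover $\int gL_1g=\int\chi^2|(g/\chi)'|^2\ge0$ for $g\in C_c^\infty(\R)$, so
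$L_\ell\ge L_2=L_1+n+1\ge n+1$ for $\ell\ge2$. This identifies the kernel of $L$.

It also shows that $L_2z=V^{p-1}$ has a unique, hence even, solution in $H^1(\R)$, and
that $L_2$ obeys the maximum principle: if $g\in H^1(\R)$ and $L_2g\ge0$, then testing
with the negative part of $g$ gives $g\ge0$. Thus $z\ge0$. Since
$(p-2)V^{p-2}\le(2m+2)\alpha^2=n-1+\alpha^2<n$, we have
\[
L_2V=\big(2n-(p-2)V^{p-2}\big)V\ge(p-2)V^{p-1},
\]
and so $(p-2)z\le V$. The equation now gives $|z''|\lesssim V$, and integration from
$\pm\infty$ gives $|z'|\lesssim V$. For higher derivatives, differentiate the equation.
\end{proof}

\begin{lemma}\label{lem:inv}
Let $\nu\ge1$, $\sigma=\sum_{i=1}^\nu V_{t_i}$ and $K=\sum_{i=1}^\nu K_{t_i}$. If the
distances $|t_i-t_j|$, $i\ne j$, are large enough, then
\[
\norm\rho\lesssim\norm{H_1'(\sigma)\rho}_*+\norm{\Pi_K\rho}
\qquad\text{for all }\rho\in H^1(\Cy).
\]
\end{lemma}

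\begin{proof}
Otherwise there are centres $t_i^k$ with diverging mutual distances and functions
$\rho_k$ of norm one for which the right side tends to zero. Every weak limit point of
$\rho_k(\cdot+t_i^k)$ lies in $\ker L=K_0$ and is orthogonal to $K_0$. Hence
$\rho_k(\cdot+t_i^k)\to0$ in $L^2_{\rm loc}$ for each $i$. As $V$ decays, we get
$\int_\Cy\sigma_k^{p-2}\rho_k^2\to0$, and then
$1=(p-1)\int_\Cy\sigma_k^{p-2}\rho_k^2-\int_\Cy\rho_kH_1'(\sigma_k)\rho_k\to0$, which
is absurd.
\end{proof}

The last lemma is Struwe's compactness principle in our setting.

\begin{lemma}\label{lem:comp}
For $\nu\ge1$ and $\delta>0$ there is $\gamma\in(0,1)$ with the following property. If
$v\ge0$, $\big|\norm v^2-\nu\norm V^2\big|\le\frac12\norm V^2$ and $\Gamma\le\gamma$,
then $\inf_{t_1,\dots,t_\nu}\norm{v-\sum_iV_{t_i}}$ is attained and is at most
$\delta$. Every minimizer satisfies $|t_i-t_j|\ge\delta^{-1}$ for $i\ne j$, and
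$v-\sum_jV_{t_j}\perp V_{t_i}'$ for all $i$.
\end{lemma}

\begin{proof}
Let $v_k\ge0$ satisfy the energy condition and $\norm{H_1(v_k)}_*\to0$. It suffices to
prove the conclusions along a subsequence, for large $k$. Suppose that we have found
$N\ge0$ sequences $t_i^k$ with diverging mutual distances and
$v_k(\cdot+t_i^k)\rightharpoonup V$. Put $r_k:=v_k-\sum_{i\le N}V_{t_i^k}$. Then
$r_k(\cdot+t_i^k)\rightharpoonup0$, so
\[
\norm{v_k}^2=N\norm V^2+\norm{r_k}^2+o(1),\qquad
\norm{r_k}^2=\int_\Cy v_k^{p-1}r_k+o(1)\lesssim\norm{r_k}_{L^p}+o(1).
\]
Summing the Sobolev inequality over the slabs $\Cy_j=(j,j+1)\times\Sp$ gives
$\norm{r_k}_{L^p}^p\lesssim\norm{r_k}^2\sup_j\norm{r_k}_{L^p(\Cy_j)}^{p-2}$. If
$r_k\not\to0$, Rellich's theorem therefore provides translates $r_k(\cdot+t^k)$ with a
nonzero weak limit. Necessarily $|t^k-t_i^k|\to\infty$, so this is also the weak limit
of $v_k(\cdot+t^k)$. It is a nonnegative solution, hence a bubble by \cite{DEL}, and we
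can increase $N$ by one. By the energy identity the process stops, with $r_k\to0$ and
$N=\nu$.

Now let $\norm{v_k-\sum_jV_{s_j}}\le\norm{r_k}$, with $k$ large. Then
$\sum_j\langle V_{s_j},V_{t_i^k}\rangle\ge\frac12\norm V^2$, so each $t_i^k$ lies
within a fixed distance of some $s_j$. After relabelling, $|s_i-t_i^k|\lesssim1$ for
all $i$. Thus minimizers exist and their centres separate. The orthogonality is the
first-order condition at a minimizer.
\end{proof}

\section{Proofs of Theorem \ref{thm1} and Theorem \ref{thm3}}\label{sec3}

We first construct the approximate solutions. We write $\OO(\eps^k)$ for a function
$\eps^kG(\eps,s,\theta)$, defined for small $|\eps|$, such that $G$ is smooth, and $G$
and each of its derivatives are bounded by a multiple of $V(s)$. Such a term has
$H^1$-norm $O(|\eps|^k)$ and may be differentiated. For $\omega\in\Sp$ put
\[
y:=\omega\cdot\theta,\qquad\phi_\omega:=mVy/h .
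\]
Every element of $Y_0$ has the form $\eps\phi_\omega$ with $\eps\ge0$.

\begin{lemma}\label{lem:curve}
There is $\kappa=\kappa(a,n)>0$ and, for each $\omega$, a family of positive functions
$w_\eps=w_{\eps,\omega}$, even in $s$, such that
\begin{gather}
w_\eps=V+\eps\phi_\omega+\eps^2\eta+\OO(\eps^3),\qquad\eta=\OO(1),\quad\eta\perp K_0,
\label{curve1}\\
H_1(w_\eps)=\OO(\eps^3),\qquad
\int_\Cy H_1(w_\eps)\,\phi_\omega=-\kappa\eps^3+O(\eps^4).\label{curve2}
\end{gather}
All constants are independent of $\omega$.
\end{lemma}

\begin{proof}
Let $q:=y^2-\frac1n$, a nonzero spherical harmonic of degree two, and set
\[
\mu:=\alpha^{-2}-1>0,\qquad A:=1-\tfrac{2m+2}n\eps^2,\qquad P:=h-\eps y .
\]
With $z$ from Lemma \ref{lem:kernel}, we define
\begin{equation}\label{def}
W:=\beta A^{m/2}P^{-m},\qquad w_\eps:=W-\mu\eps^2zq .
\end{equation}
The quotients $W/V=A^{m/2}(1-\eps y/h)^{-m}$ and $w_\eps/V$ are uniformly close to $1$
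and have bounded derivatives of every order in $(\eps,s,\theta)$. The same is then true
of their powers. This justifies the Taylor expansions in $\eps$ below, with remainders
of type $\OO$. In particular $W=V+\eps\phi_\omega+\OO(\eps^2)$, and $w_\eps$ has an
expansion as in \eqref{curve1}. Since $w_{-\eps}(s,\theta)=w_\eps(s,-\theta)$, the
coefficient $\eta$ is even in $\theta$ as well as in $s$. It is therefore orthogonal to
$Y_0$ and to $V'$.

Next we compute $H_1(W)$. From \eqref{par}, $\Delta_\theta y=-(n-1)y$ and
$|\nabla_\theta y|^2=1-y^2$ we get
\[
\Delta P+m\alpha^2P=(m+1)\alpha^2(h+\eps y),\qquad
|\nabla P|^2=\alpha^2(h^2-1)+\eps^2(1-y^2).
\]
Consequently
\begin{align*}
(\Delta-\Lambda)P^{-m}
&=mP^{-m-2}\big[(m+1)|\nabla P|^2-P(\Delta P+m\alpha^2P)\big]\\
&=-m(m+1)P^{-m-2}\big[\alpha^2-\eps^2+(1-\alpha^2)\eps^2y^2\big]\\
&=-\beta^{p-2}P^{-m-2}\big[A+\mu\eps^2q\big],
\end{align*}
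where the last step uses $n-1+\alpha^2=(2m+2)\alpha^2$. As
$W^{p-2}=\beta^{p-2}AP^{-2}$, this is the exact identity
\begin{equation}\label{exact}
H_1(W)=-\mu\eps^2A^{-1}q\,W^{p-1}.
\end{equation}
The equation for $z$ says that $(\Delta-\Lambda)(zq)=-\big(V^{p-1}+f'(V)z\big)q$, while
$f(w_\eps)-f(W)=-\mu\eps^2f'(W)zq+\OO(\eps^4)$. Together with \eqref{exact}, these give
\begin{align*}
H_1(w_\eps)&=-\mu\eps^2q\,\Big[W^{p-1}-V^{p-1}+\big(f'(W)-f'(V)\big)z\Big]+\OO(\eps^4)\\
&=-\mu(p-1)\eps^3\,V^{p-3}\big(V+(p-2)z\big)\,q\,\phi_\omega+\OO(\eps^4).
\end{align*}
Since $q$ has mean zero, $\int_{\Sp}qy^2=\int_{\Sp}q^2$. Hence \eqref{curve2} holds with
\begin{equation}\label{kappa}
\kappa=\mu(p-1)m^2\int_\R\frac{V^{p-1}\big(V+(p-2)z\big)}{h^2}\,\mathrm ds\;
\int_{\Sp}q^2 ,
\end{equation}
and $\kappa>0$ because $z\ge0$. Changing $\omega$ only rotates the family.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
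Write $\Pi_{Y_0}v=\eps\phi_\omega$, so that $\eps\approx\norm{\Pi_{Y_0}v}\le\delta$, and
put $\rho:=v-w_\eps$. The function $\psi:=\Pi_{Y_0}^\perp v-V$ is orthogonal to $K_0$,
and by \eqref{curve1}
\begin{equation}\label{rho}
\rho=\psi-\eps^2\eta+\OO(\eps^3).
\end{equation}
Thus $\norm{\Pi_{K_0}\rho}\lesssim\eps^3$. Lemma \ref{lem:inv}, \eqref{C1} and
\eqref{curve2} give $\norm\rho\lesssim\Gamma+\eps^3+o_\delta(1)\norm\rho$. For small
$\delta$ we obtain
\[
\norm\rho\lesssim\Gamma+\eps^3 .
\]
Now test \eqref{C1} with $\phi_\omega$. The linear term drops out because
$L\phi_\omega=0$, and \eqref{curve2} yields
\[
\kappa\eps^3\lesssim\Gamma+\eps^4+o_\delta(1)\norm\rho\lesssim\Gamma+o_\delta(1)\eps^3 .
\]
Hence $\eps^3\lesssim\Gamma$ and $\norm\rho\lesssim\Gamma$. By \eqref{rho},
$\norm\psi\lesssim\Gamma+\eps^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $\delta$ from Theorem \ref{thm3} and $\gamma$ from Lemma \ref{lem:comp}. The left
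sides of \eqref{main1} and \eqref{main2} are bounded because of \eqref{energy}, so we
may assume $\Gamma\le\gamma$. Then a nearest bubble exists, and after a translation
Theorem \ref{thm3} applies at any nearest bubble. This gives \eqref{main2} and
$d_1(u)\lesssim\Gamma^{1/3}+\Gamma+\Gamma^{2/3}\lesssim\Gamma^{1/3}$.

For sharpness, take $v=w_\eps$ with $\eps\downarrow0$. These functions are positive and
converge to $V$, so they obey the energy condition. We have
$\norm{H_1(w_\eps)}_*\lesssim\eps^3$, while
$\norm{w_\eps-V_t}\ge\norm{\Pi_{Y_0}w_\eps}\gtrsim\eps$ for all $t$.
\end{proof}

\begin{remark}
The quadratic term in \eqref{main2} is optimal for every $p$. The vanishing of the
$\eps^2$ term of $H_1(w_\eps)$ means $L\eta=\frac12f''(V)\phi_\omega^2$, so $\eta\ne0$.
For small $\eps$, the even function $t\mapsto\norm{w_\eps-V_t}^2$ has its minimum
points near $0$ and is strictly convex there. So the nearest bubble is $V$, and
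$\norm{\Pi_{Y_0}^\perp w_\eps-V}\approx\eps^2\approx\norm{\Pi_{Y_0}w_\eps}^2$, whereas
$\Gamma\lesssim\eps^3$.
\end{remark}

\begin{remark}
The inequality $\kappa>0$ takes the place of the positivity result that \cite{ZZ}
imports from \cite{FP}. At the Sobolev endpoint $\alpha=1$ the factor $\mu$ vanishes.
Then \eqref{exact} says that $W$ is an exact solution, namely a translated bubble in
$\R^n$. This explains the choice \eqref{def}.
\end{remark}

\section{Proofs of Theorem \ref{thm2} and Theorem \ref{thm4}}\label{sec4}

In this section $\delta$ is small, $t_1<\dots<t_\nu$, and
\[
R:=\min_i(t_{i+1}-t_i)\ge\delta^{-1},\qquad Q:=e^{-\sqrt\Lambda R}.
\]
Given $\omega_i\in\Sp$ and $0\le\eps_i\lesssim\delta$, we set
\[
w_i:=w_{\eps_i,\omega_i}(\cdot-t_i),\qquad w:=\sum_iw_i,\qquad
E:=w^{p-1}-\sum_iw_i^{p-1}=\sum_i(w^{p-2}-w_i^{p-2})w_i .
\]
Each term of the last sum is nonnegative, and $H_1(w)=\sum_iH_1(w_i)+E$. By
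\eqref{curve1},
\begin{equation}\label{close}
|w_i-V_{t_i}|+|\partial_sw_i-V_{t_i}'|\lesssim\delta V_{t_i},\qquad
|\partial_sw_i|\lesssim w_i\approx V_{t_i}\approx e^{-\sqrt\Lambda|s-t_i|}.
\end{equation}

\begin{lemma}\label{lem:int}
We have
\[
\norm E_{L^2}\lesssim F_1(Q),\qquad\int_\Cy Ew\lesssim Q,\qquad
Q\lesssim\sum_{i=1}^\nu\Big|\int_\Cy E\,\partial_sw_i\Big| .
\]
\end{lemma}

\begin{proof}
For a point $(s,\theta)$, let $t_l$ be a centre nearest to $s$, and put $r:=|s-t_l|$
and $B:=w-w_l$. The other centres are at distance at least $\max\{r,R-r\}$ from $s$.
Therefore
\[
w\approx w_l\approx e^{-\sqrt\Lambda r},\qquad
B\lesssim e^{-\sqrt\Lambda\max\{r,R-r\}},\qquad wB\lesssim Q,
\]
and $E\le w^{p-1}-w_l^{p-1}\lesssim w^{p-2}B$. Each value of $r$ comes from at most
$2\nu$ values of $s$, so
\[
\int_\Cy E^2\lesssim Q^2\int_0^{R/2}e^{-2\sqrt\Lambda(p-3)r}\,\mathrm dr
+\int_{R/2}^\infty e^{-2\sqrt\Lambda(p-1)r}\,\mathrm dr\lesssim F_1(Q)^2 .
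\]
For $i\ne j$ we have $w_iw_j\le wB$, and hence
\begin{equation}\label{L1}
\int_\Cy Ew+\int_\Cy w_i^{p-1}w_j\lesssim\int_\Cy w^{p-1}B
\lesssim Q\int_\Cy w^{p-2}\lesssim Q .
\end{equation}

To prove the lower bound, let $\tau:=\min\{1,p-2\}$. For every $i$,
\[
\big|E-(p-1)w_i^{p-2}(w-w_i)\big|\,w_i\lesssim w^{p-2}B^2+wB^{p-1}\lesssim QB^\tau .
\]
The first inequality is Taylor's formula if $i=l$, and follows from $w_i\le B$ if
$i\ne l$. The second uses $wB\lesssim Q$ and $B\le w\lesssim1$. Since
$\int_\Cy B^\tau\lesssim RQ^{\tau/2}=o_\delta(1)$, we deduce from \eqref{close} and
\eqref{L1} that
\begin{equation}\label{force}
\int_\Cy E\,\partial_sw_i=\sum_{j\ne i}J(t_i-t_j)+o_\delta(1)Q,
\end{equation}
where
\[
J(t):=\int_\Cy(V^{p-1})'(s)\,V(s+t)
=|\Sp|\int_0^\infty\big|(V^{p-1})'(s)\big|\,\big(V(t-s)-V(t+s)\big)\,\mathrm ds .
\]
The function $J$ is odd. For $t\ge3$ the last integrand is nonnegative, and the
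interval $1\le s\le2$ shows that $J(t)\gtrsim e^{-\sqrt\Lambda t}$. Choose $k$ with
$t_{k+1}-t_k=R$ and sum \eqref{force} over $i>k$. The terms with $j>k$ cancel in pairs.
The remaining terms are positive and include $J(R)\gtrsim Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Choose $\eps_i\ge0$ and $\omega_i$ so that
$\Pi_Yv=\sum_i\eps_i\phi_{\omega_i}(\cdot-t_i)$. The spaces $Y_{t_i}$ are almost
orthogonal for small $\delta$, so $\eps:=\max_i\eps_i\approx\norm{\Pi_Yv}\le\delta$.
Put $\rho:=v-w$ and $\psi:=\Pi_Y^\perp v-\sigma$. Then $\psi$ is orthogonal to every
$K_{t_i}$, and $\norm{\rho-\psi}\lesssim\eps^2$ by \eqref{curve1}. Moreover
$\norm\rho\lesssim\delta$ and $\norm{H_1(w)}_*\lesssim\eps^3+F_1(Q)$, so
$\Gamma=o_\delta(1)$. Lemma \ref{lem:inv} and \eqref{C1} give
\begin{equation}\label{rho2}
\norm\rho+\norm\psi\lesssim\Gamma+\eps^2+F_1(Q).
\end{equation}
It therefore suffices to prove
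\begin{equation}\label{goal}
\eps^3+Q\lesssim\Gamma,
\end{equation}
for then $\Gamma+F_1(Q)\lesssim F_1(\Gamma)$.

Let $Z$ be either $\partial_sw_i$ or $\partial_{\eps_i}w_i$. Then $|Z|\lesssim w_i$ and
$\norm Z\lesssim1$. We have the identity
\begin{align*}
\int_\Cy\big(H_1(v)-H_1(w)\big)Z
={}&\int_\Cy\rho\,H_1'(w_i)Z+\int_\Cy\rho\,\big(f'(w)-f'(w_i)\big)Z\\
&+\int_\Cy\big(f(w+\rho)-f(w)-f'(w)\rho\big)Z .
\end{align*}
Here $H_1'(w_i)Z$ is the derivative of $H_1(w_i)$ in $s$ or in $\eps_i$, so
$|H_1'(w_i)Z|\lesssim\eps^2V_{t_i}$ by \eqref{curve2}. In the second integral,
$|(f'(w)-f'(w_i))Z|\lesssim E$. The third integrand is bounded by a multiple of
$w^{p-2}\rho^2$ where $|\rho|\le w/2$, and of $|\rho|^p$ elsewhere. With \eqref{rho2}
we obtain
\[
\Big|\int_\Cy H_1(w)Z\Big|\lesssim\Gamma+\big(\eps^2+F_1(Q)\big)\norm\rho+\norm\rho^2
\lesssim\Gamma+\eps^4+F_1(Q)^2 .
\]
Since $p>2$, we have $F_1(Q)^2=o_\delta(1)Q$. For $j\ne i$ we also have
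$|\int_\Cy H_1(w_j)Z|\lesssim\eps^3\int_\Cy V_{t_i}V_{t_j}=o_\delta(1)\eps^3$. Hence
\begin{equation}\label{test}
\Big|\int_\Cy H_1(w_i)Z+\int_\Cy EZ\Big|\lesssim\Gamma+o_\delta(1)(\eps^3+Q).
\end{equation}

For $Z=\partial_sw_i$ the first integral in \eqref{test} vanishes, because $w_i$ is
even about $t_i$. So Lemma \ref{lem:int} gives
\[
Q\lesssim\Gamma+o_\delta(1)(\eps^3+Q).
\]
For $Z=\partial_{\eps_i}w_i$, with $i$ chosen so that $\eps_i=\eps$, the first integral
is $-\kappa\eps^3+O(\eps^4)$ by Lemma \ref{lem:curve}, and the second is $O(Q)$ by
Lemma \ref{lem:int}. So
\[
\eps^3\lesssim Q+\Gamma+o_\delta(1)(\eps^3+Q).
\]
For small $\delta$, these two inequalities imply \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $\delta$ from Theorem \ref{thm4} and $\gamma$ from Lemma \ref{lem:comp}. If
$\Gamma>\gamma$, then $F_1(\Gamma)\ge\gamma$, and both estimates hold because their
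left sides are bounded. If $\Gamma\le\gamma$, minimizers exist and Theorem \ref{thm4}
applies to each of them. This gives \eqref{main3} and
$d_\nu(u)\lesssim\Gamma^{1/3}+F_1(\Gamma)\lesssim\Gamma^{1/3}$, since
$F_1(x)\lesssim x^{1/2}$ on $(0,1)$.
\end{proof}

\end{document}
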